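\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts}
\title{A Short Proof of the PET Equivalence Theorem for the Plaid Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\startproof{\medskip\noindent{\bf Proof: }}
\def\endproof{$\spadesuit$ \medskip}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Schwartz's theorem that the
polygons of the plaid model are generated by a polytope exchange
transformation. Each of the two descriptions of the model tests an edge
by the sign of a product of four sines, and the two products are equal.
\end{abstract}

\section{Introduction}

This paper gives a new proof of the basic theorem about the plaid model.
The model, due to R. E. Schwartz [{\bf S1}], starts from a rational
$p/q \in (0,1)$ with $pq$ even and marks certain crossings among four
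families of parallel lines. The marks determine a family of embedded
polygons, the {\it plaid polygons\/}, which follow the arithmetic graphs
of outer billiards on kites to within a bounded error [{\bf S3}].

Even the existence of these polygons is hard to see from the definition.
Schwartz obtained it by relating the model to a polytope exchange
transformation (PET). The following is his main result,
[{\bf S1}, Theorem 1.1]. The terms are defined in \S 2 and \S 5.

\begin{theorem}[PET Equivalence]
\label{main}
There is a $4$-dimensional fibered convex integral affine PET
$F: \widehat X \to \widehat X$ whose fiber over each $P \in (0,1)$ is a
polyhedron exchange transformation of a flat $3$-torus $\widehat X_P$,
and which has the following property. If $p/q$ is an even rational
parameter and $P=2p/(p+q)$, then the vector dynamics of the distinguished
orbits in $\widehat X_P$ trace out exactly the plaid polygons for $p/q$.
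\end{theorem}

We prove this for the same PET as in [{\bf S1}], and with the same
distinguished orbits. These run through the centers of a tiling of
$\widehat X_P$ by cubes of side $2/(p+q)$. On the way we obtain the
Fundamental Theorem and the Isomorphism Theorem of [{\bf S1}]. The latter
is called the Plaid Master Picture Theorem in [{\bf S3}].

The proof in [{\bf S1}, \S 5--8] groups the crossings into ``particles''
which travel across the plane. It finds the shape of the image of each
particle in a classifying space, positions these images using symmetric
instances, and compares nine resulting sets with a partition, fiber by
fiber. Coherence of the orientations is then reduced to an inspection of
the tilings at two parameters. The model is also the subject of the
monograph [{\bf S4}]. I know of no proof by a different method, though
the comparisons made here are with the text of [{\bf S1}].

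Our proof takes place in a single unit square. The rule for marking a
crossing asks whether a point of a circle lies in an arc. So does the rule
for reading the partition. Such a question is answered by the sign of a
product of two sines. Each description asks two questions per edge, and
so produces four sines. We compute them and find the same four. No
particles, symmetries of the model, pictures or computer checks are
needed.

The model, the classifying map and the partition are Schwartz's, but we
use none of his results about them. The closest earlier idea is his
description of the marked crossings by the signs of three concurrent
lines [{\bf S2}, \S 2.3]. Lemma \ref{rule} uses the same three lines, with
a different choice of signs that makes the rule multiplicative. Lemma
\ref{edge} is an explicit form of the count of intersection points in
[{\bf S1}, \S 2.4]. The passage from tiles to a PET follows
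[{\bf S1}, \S 8], and is the curve following construction of Hooper
[{\bf H}].

In \S 2 we define the model and express it in terms of signs. In \S 3 we
define the tiles and show that neighboring tiles match. In \S 4 we prove
that the two descriptions agree, and in \S 5 we deduce Theorem \ref{main}.

\section{The Grid Description of the Plaid Model}

\subsection{Basic Definitions}

\noindent
{\bf Parameters:\/}
An {\it even rational parameter\/} is a fraction $p/q \in (0,1)$, in
lowest terms, with $pq$ even. Put
$$\omega=p+q, \qquad P=2p/\omega \in (0,1), \qquad Q=2-P.$$
Then $\omega$ is odd and prime to $p$. So, for $j \in \Z$, the number $Pj$
is an integer only when $\omega \mid j$, and it is never an odd integer.
We write $[u]$ for the representative of $u$ mod $2$ in $[-1,1)$.

\medskip\noindent
{\bf Lines:\/}
The {\it grid lines\/} are $x=\nu$ and $y=\nu$, for $\nu \in \Z$. Both have
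{\it signed capacity\/} $[2P\nu]$. The {\it slanting lines\/} are the
$\cal P$ lines $y+Px=j$ and the $\cal Q$ lines $y+Qx=j$, for $j \in \Z$.
Both have {\it intercept\/} $j$ and {\it signed mass\/} $[Pj+1]$. These
numbers are the values of the functions $F_V,F_H,F_P,F_Q$ of
[{\bf S1}, \S 2.1].

\medskip\noindent
{\bf Light Points:\/}
Call the pair $(\nu,j)$ {\it light\/} if $[Pj+1]$ lies strictly between
$0$ and $[2P\nu]$. An {\it edge\/} is a closed side of an integer unit
square. Suppose that an edge lies on the grid line $x=\nu$ or $y=\nu$. A
point of the edge is a {\it light point\/} of that edge if it lies on a
slanting line whose intercept $j$ makes $(\nu,j)$ light. A light point at
the midpoint of a horizontal edge is counted twice, and any other light
point once. An edge is {\it good\/} if its count is exactly $1$.

\begin{theorem}[Fundamental]
\label{fun}
For every even rational parameter, the number of good edges of an integer
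unit square is $0$ or $2$.
\end{theorem}

\noindent
{\bf Plaid Polygons:\/}
Join the centers of two adjacent squares whenever their common edge is
good. Granting Theorem \ref{fun}, we get disjoint embedded curves. The grid
lines with $\omega \mid \nu$ have signed capacity $0$, so they contain no
good edges. Each curve therefore stays inside one of the
$\omega \times \omega$ {\it blocks\/} cut out by these lines, and closes
up. These curves are the plaid polygons.

\subsection{A Sign Rule}

Define
$$s(u)=\sin(\pi u/2).$$
Note that $s(u+2)=-s(u)$, and that $s(u)$ has the sign of $u$ when $|u|<2$.
For integers $j$ and $\nu$, put
$$\gamma(j)=s(1+Pj)=\cos(\pi Pj/2), \qquad
\lambda(\nu,j)=\gamma(j)\,\gamma(j-2\nu).$$
The function $\gamma$ is even, and it never vanishes because $Pj$ is never
an odd integer. Evenness gives
\begin{equation}
\label{flip}
\lambda(\nu,2\nu-j)=\lambda(\nu,j).
\end{equation}

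\begin{lemma}
\label{rule}
The pair $(\nu,j)$ is light if and only if $\gamma(2\nu)\lambda(\nu,j)<0$.
Hence exactly one of $(\nu,j)$ and $(\nu,j')$ is light if and only if
$\lambda(\nu,j)\lambda(\nu,j')<0$.
\end{lemma}

\startproof
Let $\mu=[Pj+1]$ and $\kappa=[2P\nu]$. The pair is light exactly when
$\mu(\mu-\kappa)<0$. Since $|\mu| \leq 1$ and $|\kappa|<1$, this is
equivalent to
$$s(1+\kappa)\,s(\mu)\,s(\mu-\kappa)<0.$$
Adding $2$ to $\mu$ or to $\kappa$ negates two of the three factors. So we
may replace $\mu$ by $Pj+1$ and $\kappa$ by $2P\nu$, and the product becomes
$\gamma(2\nu)\lambda(\nu,j)$.
\endproof

\subsection{The Lines Through an Edge}

Consider the square $[m,m+1] \times [n,n+1]$, with $m,n \in \Z$. Define
\begin{equation}
\label{data}
t=Pm-\lfloor Pm \rfloor, \qquad
k=n+1+\lfloor Pm \rfloor, \qquad
k'=2m+2n+1-k.
\end{equation}
Also let $k''=k'+1$ if $t<1-P$, and $k''=k$ if $t \geq 1-P$.

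\begin{lemma}
\label{edge}
The west edge of the square is good if and only if
$\lambda(m,k)\lambda(m,k')<0$. The south edge is good if and only if
$\lambda(n,k')\lambda(n,k'')<0$.
\end{lemma}

\startproof
For $d \in \Z$, the slanting lines meet the two relevant grid lines as
follows.
$$
\begin{array}{l|l|l}
 & \mbox{meets $x=m$ at} & \mbox{meets $y=n$ at} \\ \hline
\mbox{$\cal P$ line with intercept $k+d$} & y=n+1-t+d & x=m+(1-t+d)/P \\
\mbox{$\cal Q$ line with intercept $k'+d$} & y=n+t+d & x=m+(t+d)/Q
\end{array}
$$
By Lemma \ref{rule}, it suffices to show that the count on the west edge is
the number of light pairs among $(m,k),(m,k')$, and that the count on the
south edge is the number among $(n,k'),(n,k'')$.

Take the west edge first. If $\omega \mid m$, both numbers are $0$.
Otherwise $t \notin \{0,1/2\}$. Then only the lines with $d=0$ meet the
edge, and they do so at distinct points.

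Now take the south edge. A point $(x,n)$ lies on a $\cal P$ line when
$Px \in \Z$, and on a $\cal Q$ line when $Qx \in \Z$. Since $Px+Qx=2x$, a
point on one slanting line lies on a second exactly when it is an endpoint
or the midpoint of the edge. In that case the intercepts satisfy
$j'=2n-j+2x$. The shift by $2x$ multiplies both factors of $\lambda$ by
$(-1)^{Px}$, so Equation \ref{flip} gives $\lambda(n,j')=\lambda(n,j)$.
Thus $(n,j)$ is light exactly when $(n,j')$ is. Since the midpoint counts
twice, we may count lines in place of points, provided that we discard one
of the two lines through an endpoint.

By the table, the south edge meets these lines and no others:
\begin{itemize}
\item the $\cal Q$ line $k'$, always;
\item the $\cal Q$ line $k'+1$, when $t \leq 1-P$;
\item the $\cal P$ line $k$, when $t \geq 1-P$;
\item the $\cal P$ line $k-1$, when $t=0$.
\end{itemize}
Lines pass through the left endpoint only when $t=0$, and then we discard
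the $\cal P$ line $k-1$. They pass through the right endpoint only when
$t=1-P$, and then we discard the $\cal Q$ line $k'+1$. The two remaining
lines have intercepts $k'$ and $k''$.
\endproof

\section{The Tile Description of the Plaid Model}

\subsection{The Space and the Map}

In \S 3.1--3.3, $P$ is any real number in $[0,1]$. Let $g=(2,P,P)$, and let
$\widehat \Lambda_P$ be the lattice generated by $2g$, $(0,2,0)$ and
$(0,0,2)$. Define
$$\widehat X_P=\R^3/\widehat \Lambda_P, \qquad
\Xi(x,y)=(2Px+2y,\ 2Px,\ 2Px+2Py) \in \widehat X_P.$$
We name the sides of a square $N,S,E,W$. For a side $D$, let $e_D$ be its
outward unit normal and let $\overline D$ be the opposite side. We have
$\Xi(c+e_D)=\Xi(c)+\tau_D$, where
$$\tau_N=-\tau_S=(2,0,2P), \qquad \tau_E=-\tau_W=(2P,2P,2P).$$

\subsection{The Partition}

For each $T \in [-1,1)$ we cut $[-1,1)$ into four intervals $I_D=I_D(T)$,
possibly empty. There are three {\it zones\/}:
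$$Z_1: -1 \leq T<P-1, \qquad Z_2: P-1 \leq T<1-P, \qquad
Z_3: 1-P \leq T<1.$$
The intervals are given by this table.
$$
\begin{array}{c|c|c|c|c}
 & I_N & I_S & I_E & I_W \\ \hline
Z_1 & [-1,T) & [1-P,T+Q) & [T,1-P) & [T+Q,1) \\
Z_2 & [-1,P-1) & [1-P,1) & [T,1-P) & [P-1,T) \\
Z_3 & [T-Q,P-1) & [T,1) & [-1,T-Q) & [P-1,T)
\end{array}
$$
Here $Q=2-P$ as before. From left to right, the intervals occur in the
orders $NESW$, $NWES$ and $ENWS$ respectively. We regard them as arcs of
the circle $\R/2\Z$. In every row,
\begin{equation}
\label{NS}
I_N=I_S+P \pmod 2.
\end{equation}

Each $z \in \R^3$ has a unique {\it reduced form\/}
$$z=ig+(T,U_1,U_2), \qquad i \in \Z, \quad T \in [-1,1).$$
Let $D \mapsto D^*$ swap $N$ with $S$ and fix $E$ and $W$. Writing
${\bf 1}_I$ for the indicator function of an arc, define
\begin{equation}
\label{phi}
\phi_D(z)=(-1)^i\big({\bf 1}_{I_D}(U_1)-{\bf 1}_{I_{D^*}}(U_2)\big).
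\end{equation}
These four functions descend to $\widehat X_P$. Each of $U_1,U_2$ lies in
exactly one arc, so we have the following dichotomy.
\begin{quote}
$(*)$ Either all four numbers $\phi_D(z)$ vanish, or one of them is $1$, one
is $-1$, and the other two vanish.
\end{quote}
In the first case the {\it tile\/} of $z$ is an empty square. In the second
it is a square with a directed path which enters by the side where
$\phi_D=-1$ and leaves by the side where $\phi_D=1$.

\medskip\noindent
{\bf Remark:\/}
This is the checkerboard partition of [{\bf S1}, \S 3.3--3.4]. The letter
$D$ labels the column $U_1 \in I_D$ and the row $U_2 \in I_{D^*}$. The factor
$(-1)^i$ reverses the labels on half of $\widehat X_P$, as in
[{\bf S1}, \S 8.1]. Whether the row or the column is read first is a
convention, and changing it replaces the PET by its inverse.

\subsection{Neighboring Tiles Match}

\begin{lemma}[Matching]
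\label{match}
For all $P \in [0,1]$, all $z \in \widehat X_P$ and all sides $D$, we have
$\phi_{\overline D}(z+\tau_D)=-\phi_D(z)$.
\end{lemma}

\startproof
The cases $D=S,W$ are restatements of the cases $D=N,E$. Adding $g$ to $z$
negates both sides, so we may assume that $z=(T,U_1,U_2)$ with
$T \in [-1,1)$.

Let $D=N$. Then $z+\tau_N=g+(T,U_1-P,U_2+P)$, and the claim follows from
Equations \ref{NS} and \ref{phi}.

Let $D=E$, and suppose first that $T+2P<1$. Then
$(T+2P,U_1+2P,U_2+2P)$ is the reduced form of $z+\tau_E$. The table gives
$$I_W(T+2P)-2P=[-1-P,T), \qquad I_E(T)=[T,1-P).$$
These arcs are complementary, which proves the claim. If $T+2P \geq 1$, the
reduced form is $g+(T+2P-2,U_1+P,U_2+P)$. Now the table gives
$$I_W(T+2P-2)-P=
\begin{cases} [T,1-P) & \mbox{if } T<1-P, \\
[-1,T-Q) & \mbox{if } T \geq 1-P. \end{cases}$$
In both cases this is $I_E(T)$, and the factor $(-1)^i$ supplies the sign.
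\endproof

\subsection{Statement of the Isomorphism Theorem}

Let ${\cal C}=(\Z+\frac12)^2$ be the set of centers of the integer unit
squares.

\begin{theorem}[Isomorphism]
\label{iso}
Let $p/q$ be an even rational parameter, $P=2p/(p+q)$ and $c \in \cal C$.
Side $D$ of the square centered at $c$ is good if and only if
$\phi_D(\Xi(c)) \neq 0$.
\end{theorem}

Together with $(*)$, this gives Theorem \ref{fun}.

\section{The Isomorphism Theorem}

\subsection{Coordinates}

The north and east edges of a square are the south and west edges of its
neighbors. By the Matching Lemma, then, it suffices to treat $D=W$ and
$D=S$.

Let $c=(m+\frac12,n+\frac12)$, and let $t,k,k',k''$ be as in \S 2.3.
Substituting into the formula for $\Xi$ gives
$\Xi(c)=kg+(\theta,V_1,V_2)$, where
\begin{equation}
\label{coords}
\theta=2t+P-1, \qquad V_1=P(k'-2n), \qquad V_2=P(k'+1).
\end{equation}
We have $\theta \in [P-1,P+1)$, and $t<1-P$ exactly when $\theta<1-P$.
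Define
$$f_W(u)=s(V_1-u)\,s(V_2-u), \qquad f_S(u)=s(V_1-u)\,s(V_2-P-u).$$
Both functions have period $2$. Finally, put
$$\Pi_W=f_W(P-1)\,f_W(\theta), \qquad
\Pi_S=f_S(1)\,f_S\big(\max(\theta,1-P)\big).$$
The next two lemmas together prove Theorem \ref{iso}.

\subsection{The Tile Side}

\begin{lemma}
For $D \in \{W,S\}$, we have $\phi_D(\Xi(c)) \neq 0$ if and only if
$\Pi_D<0$.
\end{lemma}

\startproof
Suppose that $a \leq b \leq a+2$ and $U \not\equiv a,b$ mod $2$. Then
\begin{equation}
\label{arc}
U \in [a,b)+2\Z \quad \Longleftrightarrow \quad s(U-a)\,s(U-b)<0.
\end{equation}
Indeed, by periodicity we may take $U \in (a,a+2)$. The first factor is then
positive, and the second has the sign of $U-b$.

If $\theta<1$, then $kg+(\theta,V_1,V_2)$ is already reduced, and $T=\theta$
lies in $Z_2$ or $Z_3$. In this case let
$$J_W=I_W=[P-1,\theta), \qquad J_S=I_S=[\max(\theta,1-P),1).$$
If $\theta \geq 1$, the reduced form is $(k+1)g+(\theta-2,V_1-P,V_2-P)$, and
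$T=\theta-2$ lies in $Z_1$. In this case let
$$J_W=I_W+P=[\theta,P+1), \qquad J_S=I_S+P=[1,\theta).$$

In either case, $\phi_W \neq 0$ says that exactly one of $V_1,V_2$ lies in
$J_W$ mod $2$. By Equation \ref{NS}, $\phi_S \neq 0$ says that exactly one of
$V_1,V_2-P$ lies in $J_S$ mod $2$. The numbers $V_1,V_2,V_2-P$ are even
multiples of $1/\omega$, while the endpoints of the arcs are odd multiples.
So Equation \ref{arc} applies. It shows that $\phi_D \neq 0$ if and only if
$f_D(a)f_D(b)<0$, where $a,b$ are the endpoints of $J_D$. Since $f_D$ has
period $2$, this product is $\Pi_D$.
\endproof

\subsection{The Grid Side}

\begin{lemma}
For $D \in \{W,S\}$, side $D$ of the square centered at $c$ is good if and
only if $\Pi_D<0$.
\end{lemma}

\startproof
For any integer $d$, Equation \ref{coords} gives
\begin{align*}
f_W(Pd-1)&=\gamma(k'-2n-d)\,\gamma(k'+1-d), \\
f_S(Pd-1)&=\gamma(k'-2n-d)\,\gamma(k'-d)=\lambda(n,k'-d).
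\end{align*}
Note that $\theta \equiv P(2m+1)-1$ mod $2$, and recall that
$k+k'=2m+2n+1$.

Taking $d=1$ and $d=2m+1$ in the first formula, we get
$$\Pi_W=\gamma(2m-k)\,\gamma(k') \cdot \gamma(-k)\,\gamma(k'-2m)
=\lambda(m,k)\,\lambda(m,k').$$
Taking $d=0,-1,2m+1$ in the second, and using Equation \ref{flip}, we get
$$f_S(1)=\lambda(n,k'), \quad
f_S(1-P)=\lambda(n,k'+1), \quad
f_S(\theta)=\lambda(n,2n-k)=\lambda(n,k).$$
Hence $\Pi_S=\lambda(n,k')\lambda(n,k'')$. These are the two products in
Lemma \ref{edge}.
\endproof

\section{The PET Equivalence Theorem}

\subsection{Polytope Exchange Transformations}

Let $\widehat X$ be the union of the tori $\widehat X_P$ over $P \in [0,1]$.
It is the quotient of $[0,1] \times \R^3$ by the maps
$(P,z) \mapsto (P,z+\ell)$, where $\ell$ is an integer combination of
$(4,2P,2P)$, $(0,2,0)$ and $(0,0,2)$. These maps are affine, with integer
coefficients. A convex polytope in $\widehat X$ is {\it integral\/} if it
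has a lift with integer vertices.

A {\it convex affine PET\/} consists of two finite partitions of a space
into convex polytopes with disjoint interiors, and affine isomorphisms
carrying the pieces of the first to the pieces of the second. It is
{\it integral\/} if all the pieces are. It is {\it fibered\/} if the maps
preserve each fiber and act on it by translations. Each $3$-dimensional
fiber then carries a {\it polyhedron exchange transformation\/}.

Define $F$ on each $\widehat X_P$, together with a vector label $v$, by
$$\big(F(z),v(z)\big)=
\begin{cases} (z+\tau_D,\ e_D) & \mbox{if } \phi_D(z)=1, \\
(z,\ 0) & \mbox{if the tile of $z$ is empty.} \end{cases}$$
By $(*)$ this is well defined. By the Matching Lemma, $F$ is a bijection.
Its inverse is given by the same rule with the condition $\phi_D(z)=-1$.

\begin{lemma}
\label{pet}
$F$ is a fibered convex integral affine PET of $\widehat X$.
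\end{lemma}

\startproof
In the $(P,T)$ plane, the closures of the three zones are the triangles
with vertices
$$(0,-1),(1,-1),(1,0); \qquad (0,-1),(1,0),(0,1); \qquad
(0,1),(1,0),(1,1).$$
Fix a zone and two intervals $[a_1,b_1)$ and $[a_2,b_2)$ from its row of the
table. Consider the set of $(P,T,U_1,U_2)$ with $(P,T)$ in the triangle and
$a_r \leq U_r \leq b_r$ for $r=1,2$. The endpoints are affine functions of
$(P,T)$ with integer coefficients, and $a_r \leq b_r$ on the whole triangle.
So this set is the convex hull of the three (possibly degenerate)
rectangles over the vertices of the triangle. It is therefore an integral
convex polytope.

These polytopes, and their images under $(P,z) \mapsto (P,z+g)$, partition
$\widehat X$. On the interior of each piece the functions $\phi_D$ are
constant, so $F$ is the identity or one of the maps
$(P,z) \mapsto (P,z+\tau_D)$. Each of these maps is affine with integer
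coefficients, and translates every fiber. The images of the pieces are thus
integral convex polytopes. They partition $\widehat X$ because $F$ is a
bijection.
\endproof

\subsection{The Distinguished Points}

Let $P=2p/\omega$ for an even rational parameter $p/q$. A point of
$\widehat X_P$ is {\it distinguished\/} if its first coordinate is an odd
multiple of $1/\omega$ and the other two are even multiples. The lattice
$\widehat \Lambda_P$ lies in $(2/\omega)\Z^3$ and has covolume $16$. So there
are $2\omega^3$ distinguished points, and they are the centers of a tiling
of $\widehat X_P$ by cubes of side $2/\omega$.

\begin{lemma}
\label{points}
$\Xi$ maps ${\cal C} \cap ([0,\omega^2] \times [0,2\omega])$ bijectively onto
the distinguished points. Each $\phi_D$ is constant near each of these
points in $\widehat X_P$.
\end{lemma}

\startproof
The points of $\Xi({\cal C})$ are distinguished, by the formula for $\Xi$.
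Suppose that two centers with difference $(a,b) \in \Z^2$ have the same
image. Then for some integer $e$ we have
$$Pa+b=2e, \qquad P(a-e) \in \Z, \qquad Pb \in \Z.$$
So $\omega$ divides $a$, $e$ and $b$. Now $2p(a/\omega)+b=2e$ shows that $b$
is even and that $\omega$ divides $a/\omega$. Hence $\omega^2 \mid a$ and
$2\omega \mid b$. Thus $\Xi$ is injective on the $2\omega^3$ centers in the
rectangle, which proves the first claim.

At a distinguished point, $U_1$ and $U_2$ are even multiples of $1/\omega$
and all endpoints in the table are odd multiples. So the second claim is
clear unless $T$ lies on the boundary of a zone. The first two rows of the
table give the same arcs at $T=P-1$, and the last two do so at $T=1-P$. It
remains to compare the expressions
$$ig+(-1,U_1,U_2)=(i-1)g+(1,U_1+P,U_2+P),$$
using the first row at $T=-1$ and the third row at $T=1$. In both rows $I_N$
and $I_S$ are empty, and $I_W(1)=I_E(-1)+P$. So the change of expression
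swaps the complementary arcs $I_E$ and $I_W$. It also changes the parity of
$i$, and the two effects cancel in Equation \ref{phi}.
\endproof

In particular, $F$ is a single translation near each distinguished point.
Our use of half-open intervals has no effect on the orbits of these points.

\subsection{Vector Dynamics}

A {\it distinguished orbit\/} is the $F$-orbit of a distinguished point
$z=\Xi(c)$, with $c \in \cal C$. Its {\it vector dynamics\/} is the path
$$c_0=c, \qquad c_{r+1}=c_r+v(F^r(z)).$$
Since $\Xi(c+e_D)=\Xi(c)+\tau_D$, induction gives $\Xi(c_r)=F^r(z)$. So $F$
permutes the distinguished points.

If the square centered at $c$ has no good edge, then $z$ is a fixed point
with label $0$, by the Isomorphism Theorem. Otherwise, the same theorem says
that the step from $c_r$ to $c_{r+1}$ crosses a good edge. By the Matching
Lemma, this is the side of the new square on which $\phi_D=-1$. The next
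step therefore leaves by the other good edge. So the path runs around the
plaid polygon through $c$, and every plaid polygon arises in this way.

Each polygon lies in a block. By Lemma \ref{points}, the nontrivial
distinguished orbits therefore correspond bijectively to the plaid polygons
in $[0,\omega^2] \times [0,2\omega]$. The period of an orbit is the number of
squares that its polygon visits. Together with Lemma \ref{pet}, this proves
Theorem \ref{main}.

\section{References}

\noindent
[{\bf H}] W. P. Hooper, {\it Renormalization of polygon exchange maps
arising from corner percolation\/}, Invent. Math. {\bf 191} (2013),
255--320.

\smallskip\noindent
[{\bf S1}] R. E. Schwartz, {\it Introducing the Plaid Model\/},
arXiv:1506.01202 (2015).

\smallskip\noindent
[{\bf S2}] R. E. Schwartz, {\it Unbounded Orbits in the Plaid Model\/},
arXiv:1507.03284 (2015).

\smallskip\noindent
[{\bf S3}] R. E. Schwartz, {\it The Plaid Model and Outer Billiards on
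Kites\/}, arXiv:1511.09091 (2015).

\smallskip\noindent
[{\bf S4}] R. E. Schwartz, {\it The Plaid Model\/}, Annals of Mathematics
Studies {\bf 198}, Princeton University Press (2019).

\end{document}
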